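\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\Err}{Err}

\title{Optimality of Gaussian noise in flow matching\\ and the price of finite speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which noise a small flow matching loss determines the data distribution, uniformly in the dimension. For linear interpolation with i.i.d.\ latent coordinates of density $f$ and finite variance, we give a complete answer through a one-dimensional quantity, the Tweedie constant $T(f)$. The least excess loss at which one velocity field fits two data distributions whose noised laws at time $t$ are asymptotically singular is exactly $t\log 2/((1-t)T(f))$. If $T(f)$ is finite, the loss controls the Wasserstein error of a suitable sampler. Otherwise, however small the loss is, no sampler improves on the trivial worst-case error by more than a factor two. At fixed variance, the Gaussian is the unique minimizer of $T$. The constant is infinite for uniform, Laplace and Student-$t$ noise, and for self-decomposable noise it is the inverse variance of the Gaussian component. We further show that no componentwise noising process of finite speed admits a dimension-free guarantee. For the Kac and Ornstein-Uhlenbeck-Kac models, one velocity field can fit two data sets at distance $\sqrt d$ with an excess loss exponentially small in the dimension $d$.
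\end{abstract}

\section{Introduction}

Flow matching \cite{ABV,Lipman} does not tie a generative model to Gaussian noise, and this freedom is widely used. There are models with heavy-tailed noise \cite{Pandey}, with learned one-dimensional noise \cite{CKDS}, and with noise of \emph{finite speed}, built on the Kac process \cite{DCFS}. Duong, Auffenberg and Steidl \cite{DAS} recently introduced the Ornstein-Uhlenbeck-Kac (OU-K) model. They computed its conditional velocity fields, proved that these are uniformly bounded for bounded data, and observed sharper samples on singular data sets.

Whatever the noise, training only provides a vector field with a small regression loss. The basic question is therefore \emph{whether a small loss determines the data distribution}. For Gaussian noise it does. Tweedie's formula turns the velocity into the score, and the score error bounds the sampling error with no factor depending on the dimension or on the regularity of the data \cite{Chen}. In information theory, this fact takes the form of Verd\'u's mismatched estimation formula \cite{Verdu}.

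For other noise, the available guarantees involve the Lipschitz constant of the learned field \cite{BDD}, or a separately learned score \cite{ABV}. The recent convergence theory for non-Gaussian sources in \cite{ZZCL} covers singular data, but assumes the exact velocity field. Negative results such as \cite{Zhou} concern particular numerical schemes. On the empirical side, Jolicoeur-Martineau et al.\ \cite{JM} found that Gaussian noise outperformed Laplace, uniform, Student-$t$ and generalized Gaussian noise in a related denoising model, and they asked for a theoretical explanation.

We settle the question for the linear interpolation $Y_t=(1-t)X+t\xi$, where the coordinates of $\xi$ are i.i.d.\ with an arbitrary centered density $f$ of variance $\sigma^2<\infty$. With $\psi=-f'/f$, let the \emph{Tweedie constant} $T(f)$ be the best constant in the one-dimensional inequality
\[
\E\big[\Cov(b,\xi\mid Z)\,\Cov(b,\psi(\xi)\mid Z)\big]\le T\,\E\big[\Cov(b,\xi\mid Z)^2\big],\qquad Z=X+\xi,
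\]
over all bounded random variables $(X,b)$ independent of $\xi$. Let $\varepsilon_*(t)$ be the least average excess loss at which one field can fit two data distributions, in any dimension, whose noised laws at time $t$ are asymptotically singular. Our main result, Theorem \ref{thm:threshold}, is the formula
\begin{equation}\label{eq:main}
\varepsilon_*(t)=\frac{t}{1-t}\cdot\frac{\log 2}{T(f)}.
\end{equation}
It leads to a dichotomy for data in the ball of radius $\sqrt d$, see Theorem \ref{thm:dichotomy}. If $T(f)<\infty$, an excess loss $\varepsilon$ determines the data up to $4(\sigma T(f)\varepsilon)^{1/5}\sqrt d$ in Wasserstein distance. If $T(f)=\infty$, then for every $\varepsilon>0$ there is a dimension in which \emph{every} sampler has worst-case error at least $\sqrt d/2$.

By Theorem \ref{thm:values}, we have $\sigma^2T(f)\ge1$, with equality only for the Gaussian. Hence, at fixed variance, Gaussian noise is the unique maximizer of \eqref{eq:main}. Moreover, $T(f)<\infty$ forces $f$ to be an entire function, and $T(f)=\infty$ for all the non-Gaussian families tested in \cite{JM}. A self-decomposable law has a finite Tweedie constant precisely if it has a Gaussian component.

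The Kac and OU-K models are not linear interpolations, and we treat them directly. Theorem \ref{thm:finite} shows that $\varepsilon_*\equiv0$ for \emph{every} componentwise noising process of finite speed. In this sense, infinite propagation speed is necessary for a guarantee of the Gaussian kind. For the Kac and OU-K models, even an exponentially small loss does not suffice, see Theorem \ref{thm:kac}. The cause lies in the Dirac masses at the wave fronts.

These are worst-case statements about the flow matching loss. They do not contradict experiments on particular data sets, and they do not concern objectives with additional regression targets. The positive result makes no claim of computational efficiency.

\paragraph{Outline of the paper.}
Section \ref{sec:setting} fixes the setting. In Section \ref{sec:tweedie} we prove a dimension-free information inequality and evaluate the Tweedie constant. Section \ref{sec:pairs} constructs the data distributions which show that this inequality is sharp. Finite speed noise is the subject of Section \ref{sec:speed}. Three auxiliary lemmas are proved in Appendix \ref{sec:app}.

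\section{Noising processes and generative flows}\label{sec:setting}

\textbf{A componentwise noising process} is given by a weakly continuous curve $(\kappa_t)_{t\in[0,1]}$ of laws on $\R$ and an associated Borel velocity field $u_t$. For compactly supported data $X\sim\mu$ in $\R^d$ and independent noise $N_t\sim\kappa_t^{\otimes d}$, we set
\[
Y_t=(1-t)X+N_t,\qquad v_t(y\mid x)=-x+u_t\big(y-(1-t)x\big),\qquad V_t=v_t(Y_t\mid X),
\]
where $u_t$ acts on each coordinate. The law $p_t^\mu$ of $Y_t$ has the velocity field $v_t^\mu(y)=\E[V_t\mid Y_t=y]$. The noise always belongs to one of two classes.
\begin{itemize}
\item[(L)] \emph{Linear interpolation:} $\kappa_t$ is the law of $t\xi$ and $u_t(z)=z/t$, where $\xi$ has a centered density $f$ with variance $\sigma^2<\infty$. Here $v_t(y\mid x)=(y-x)/t$.
\item[(F)] \emph{Finite speed:} for some $c>0$, the law $\kappa_t$ is supported in $[-ct,ct]$ and $|u_t|\le c$.
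\end{itemize}
At times we also use the following condition, which is automatic under (L).
\begin{itemize}
\item[(C)] The latent law $\kappa_1$ has a density, and $\kappa_t\to\kappa_1$ in total variation as $t\to1$.
\end{itemize}
\textbf{Flow matching models} minimize $\int_0^1\E|w_t(Y_t)-V_t|^2\d t$ over vector fields $w$. The \emph{excess loss} of $w$ over the minimum is
\[
\mathcal E_\mu(w)\coloneqq\int_0^1\int_{\R^d}|w_t-v_t^\mu|^2\d p_t^\mu\d t .
\]
A \emph{sampler} is any map $\mathcal S$ from vector fields to probability measures on $\R^d$. This includes all ODE and SDE solvers. With $\mathbb B_d$ the closed ball of radius $\sqrt d$, the best dimension-free guarantee is
\[
\Err(\varepsilon)\coloneqq\sup_{d\in\N}\ \inf_{\mathcal S}\ \sup\Big\{\frac{W_2(\mathcal S(w),\mu)}{\sqrt d}:\ \mu(\mathbb B_d)=1,\ \mathcal E_\mu(w)\le\varepsilon\Big\}.
\]
The constant sampler $\mathcal S\equiv\delta_0$ shows that $\Err(\varepsilon)\le1$.
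\\[1ex]
\textbf{A pair} $G=(\mu^+,\mu^-)$ consists of two compactly supported laws on the same $\R^d$. Its \emph{joint loss} is
\[
D(G)\coloneqq\inf_w\tfrac12\big(\mathcal E_{\mu^+}(w)+\mathcal E_{\mu^-}(w)\big).
\]
We realize a pair by a uniform sign $B$ and $X\sim\mu^B$, and call $M(G)\coloneqq d+\sup|X|^2$ its \emph{size}. For fixed $t$, let $p^\pm,v^\pm$ be the noised laws and velocity fields of $\mu^\pm$. Put $P=\frac12(p^++p^-)$ and $r=\E[B\mid Y_t]$, so that $p^\pm=(1\pm r)P$. Let $\Delta=\frac12(v^+-v^-)$ on $\{|r|<1\}$, and $\Delta=0$ elsewhere. Then $\Cov(B,V_t\mid Y_t)=(1-r^2)\Delta$. We use the following functions of $t$:
\begin{gather*}
R=\E[r^2],\qquad U=1-R,\qquad H=\E\sqrt{1-r^2},\\
\ell=\E\big[(1-r^2)|\Delta|^2\big],\qquad \Gamma=\E|\Cov(B,V_t\mid Y_t)|^2\le\ell .
\end{gather*}
Thus $R$ measures the information on $B$, and $H$ is the Hellinger affinity of $p^\pm$. Since $\TV(p^+,p^-)=\E|r|$, we have
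\[
R\le\TV(p^+,p^-)\le\sqrt R,\qquad H^2\le U\le H .
\]

\begin{lemma}[Joint loss]\label{lem:joint}
We have $D(G)=\int_0^1\ell(t)\d t$, and the infimum is attained by the velocity field of $\frac12(\mu^++\mu^-)$. With a constant $C$ depending only on the noise, $\ell\le CM(G)$ and
\begin{equation}\label{eq:decided}
\int_0^{t_0}\ell(t)\d t\le C\,M(G)\,\sup_{t\le t_0}\sqrt{U(t)},\qquad t_0\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
The average excess loss is $\int_0^1\E|w_t(Y_t)-v_t^B(Y_t)|^2\d t$. It is minimized by the conditional mean of $v_t^B(Y_t)$ given $Y_t$, and the conditional variance is $(1-r^2)|\Delta|^2$. In particular, $\ell\le\E|V_t|^2\le CM(G)$. Under both (L) and (F) we also have $|\Delta|^2\le CM(G)/t^2$. Hence $\ell\le CM(G)\min\{1,U/t^2\}$, and integration gives \eqref{eq:decided}.
\end{proof}

We call the noise \emph{blind} if there are pairs $G_n$, in arbitrary dimensions, with $D(G_n)\to0$ and $U_{G_n}(t)\to0$ for every $t\in(0,1)$. A pair is \emph{separated} if both supports lie in $\mathbb B_d$ and have distance at least $\sqrt d$. If $D(G)\le\varepsilon/2$, one field has excess loss at most $\varepsilon$ for both $\mu^+$ and $\mu^-$. By the triangle inequality,
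\begin{equation}\label{eq:twopoint}
\text{a separated pair with } D(G)\le\varepsilon/2 \text{ yields } \Err(\varepsilon)\ge\tfrac12 .
\end{equation}
Finally, we write $\vartheta$ for the function $R$ of the pair $(\delta_1,\delta_{-1})$ on $\R$. Comparison with the best affine estimator of $B$ gives
\begin{equation}\label{eq:theta}
\vartheta(t)\ge\frac{(1-t)^2}{(1-t)^2+\operatorname{Var}\kappa_t}.
\end{equation}
Under (C), continuity of translations in $L^1$ gives $\vartheta(t)\to0$ as $t\to1$.

\paragraph{Definitions and notational conventions.}
Conditional expectations are chosen jointly measurable in all parameters. Constants $C$ may change from line to line. The Jensen-Shannon divergence is
\[
\JS(p^+,p^-)=\tfrac12\E\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big]\in[0,\log2].
\]
The Fisher information is $I(f)=\int (f')^2/f$ if $\sqrt f\in H^1(\R)$, and $I(f)=\infty$ otherwise. Under (L), we often use the signal strength $s=(1-t)/t$ and observe $Z_s=Y_t/t=sX+\xi$. When $\ell$ and $\Gamma$ are written as functions of $s$, they are defined with $X$ in place of $V_t$. This multiplies them by $t^2=|\d t/\d s|$, so that
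\begin{equation}\label{eq:snr}
D(G)=\int_0^\infty\ell(s)\d s,\qquad \ell(s)\le U(s)\sup|X|^2 .
\end{equation}

\section{The Tweedie constant}\label{sec:tweedie}

This section assumes (L). Subsection \ref{subsec:ineq} shows that a finite Tweedie constant gives a guarantee in all dimensions. Subsection \ref{subsec:values} studies for which $f$ it is finite.

\subsection{A dimension-free information inequality}\label{subsec:ineq}

If $I(f)=\infty$, we set $T(f)=\infty$. Otherwise, let $\psi=-f'/f$, and let $T(f)$ be the infimum of all $T\ge0$ such that
\begin{equation}\label{eq:T}
\E\big[\Cov(b,\xi\mid Z)\,\Cov(b,\psi(\xi)\mid Z)\big]\le T\,\E\big[\Cov(b,\xi\mid Z)^2\big],\qquad Z=X+\xi,
\end{equation}
for all bounded random vectors $(X,b)$ in $\R^2$ independent of $\xi\sim f$. Here $\inf\emptyset=\infty$. For the Gaussian, $\psi(\xi)=\xi/\sigma^2$ and hence $T(f)=1/\sigma^2$.

The left side of \eqref{eq:T} is a rate of information gain. The next lemma, proved in Appendix \ref{app:A1}, is a quadratic relative of the derivative formulas for mutual information in \cite{GSV2}.

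\begin{lemma}[Information rate]\label{lem:rate}
Let $I(f)<\infty$, and let $(X,b)$ be bounded in $\R^d\times\R$ and independent of $\xi\sim f^{\otimes d}$. Then $R(s)=\E[\E[b\mid Z_s]^2]$ is continuously differentiable on $[0,\infty)$, the function $\Gamma(s)=\E|\Cov(b,X\mid Z_s)|^2$ is continuous, and
\begin{equation}\label{eq:rate}
R'(s)=-2\sum_{i=1}^d\E\big[\Cov(b,X_i\mid Z_s)\,\Cov(b,\psi(\xi_i)\mid Z_s)\big].
\end{equation}
\end{lemma}

For Gaussian noise, the first inequality below is an identity by \cite{Verdu}. The reduction to one coordinate is in the spirit of \cite{MMRU,AP}, and the passage from a quadratic divergence to an entropy is in the spirit of \cite{MP}.

\begin{theorem}[Information inequality]\label{thm:ineq}
Let $T=T(f)<\infty$. For every pair $G$ in every dimension, every $t\in(0,1)$ and $s=(1-t)/t$,
\[
\JS(p_t^+,p_t^-)\le T\int_0^s s'\,\ell(s')\d s'\le T s\,D(G),\qquad \TV(p_t^+,p_t^-)^2\le 2Ts\,D(G).
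\]
\end{theorem}

\begin{proof}
1. Let $(X,b)$ be as in Lemma \ref{lem:rate}. We have $s\Cov(b,X_i\mid Z_s)=-\Cov(b,\xi_i\mid Z_s)$. Conditionally on all coordinates of $Z_s$ except the $i$-th, the vector $(sX_i,b)$ is bounded and independent of $\xi_i\sim f$. Applying \eqref{eq:T} conditionally and summing over $i$, we obtain
\begin{equation}\label{eq:quadratic}
R'(s)\le 2Ts\,\Gamma(s).
\end{equation}
With $b=B$, this proves the bound on total variation.
\\[1ex]
2. Now give $B$ the mean $\omega\in(-1,1)$ and keep $X\sim\mu^B$. The symbols $P,r,\Delta,\E$ continue to refer to $\omega=0$. The observation has the law $(1+\omega r)P$, and the posterior mean of $B$ is $r_\omega=(r+\omega)/(1+\omega r)$. The posterior covariance of $B$ and $X$ is $(1-r_\omega^2)\Delta$. Moreover,
\[
r_\omega-\omega=\frac{(1-\omega^2)r}{1+\omega r},\qquad 1-r_\omega^2=\frac{(1-\omega^2)(1-r^2)}{(1+\omega r)^2}.
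\]
Integrating \eqref{eq:quadratic} for this prior and dividing by $(1-\omega^2)^2$ gives
\[
\E\frac{r_s^2}{1+\omega r_s}\le 2T\int_0^s s'\,\E\frac{(1-r_{s'}^2)^2|\Delta_{s'}|^2}{(1+\omega r_{s'})^3}\d s' .
\]
We integrate against $(1-|\omega|)\d\omega$. The claim follows from
\[
\int_{-1}^1\frac{(1-|\omega|)r^2}{1+\omega r}\d\omega=(1+r)\log(1+r)+(1-r)\log(1-r),\qquad
\int_{-1}^1\frac{1-|\omega|}{(1+\omega r)^3}\d\omega=\frac1{1-r^2}.
\]
Both are instances of $\int_{-1}^1(1-|\omega|)F''(\omega)\d\omega=F(1)+F(-1)-2F(0)$.
\end{proof}

\begin{corollary}[Sampling guarantee]\label{cor:sampler}
If $T=T(f)<\infty$, then $\Err(\varepsilon)\le4(\sigma T\varepsilon)^{1/5}$ for all $\varepsilon>0$.
\end{corollary}

\begin{proof}
Given $w$, let $\mathcal S(w)$ be any law $\hat\mu$ on $\mathbb B_d$ with $\mathcal E_{\hat\mu}(w)\le\varepsilon$, if one exists. For admissible data $\mu$, we get $D(\mu,\hat\mu)\le\varepsilon$. Couple $sX+\xi$ and $s\hat X+\hat\xi$ maximally, and extend this to a coupling of $(X,\xi)$ and $(\hat X,\hat\xi)$. When the observations agree, $X-\hat X=(\hat\xi-\xi)/s$. Otherwise, $|X-\hat X|^2\le4d$. Therefore,
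\[
W_2(\mu,\hat\mu)^2/d\le4\sigma^2/s^2+4\sqrt{2Ts\varepsilon}.
\]
For $s^{5/2}=\sigma^2/\sqrt{2T\varepsilon}$, the right side equals $8(2\sigma T\varepsilon)^{2/5}$.
\end{proof}

\subsection{Optimality of the Gaussian}\label{subsec:values}

A random variable $\xi$ is \emph{self-decomposable} if, for each $s>1$, it has the law of $\xi/s$ plus an independent variable. By \cite[Corollary 15.11]{Sato}, these are the infinitely divisible laws with L\'evy measure $\nu(x)|x|^{-1}\d x$, where $\nu$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$. The variance $\gamma^2\ge0$ of the Gaussian component is unrestricted.

\begin{theorem}[Values of the Tweedie constant]\label{thm:values}
Let $\varphi$ be the characteristic function of $f$ and $T=T(f)$.
\begin{itemize}
\item[\rm i)] We have $T\ge I(f)\ge1/\sigma^2$, and $T=1/\sigma^2$ if and only if $f$ is Gaussian.
\item[\rm ii)] If $T<\infty$, then $f>0$ almost everywhere, and for all $x,k\in\R$ and $\alpha\in(0,1)$,
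\begin{equation}\label{eq:necessary}
\int_{\R}\frac{f(z-x)^2}{f(z)}\d z\le e^{Tx^2},\qquad |\varphi(k)|^2\le\frac{e^{-\alpha k^2/T}}{1-\alpha}.
\end{equation}
In particular, $f$ extends to an entire function.
\item[\rm iii)] If $f$ is self-decomposable with Gaussian variance $\gamma^2$, then $T=1/\gamma^2\in(0,\infty]$.
\end{itemize}
\end{theorem}

\begin{proof}
1. Let $T<\infty$. Take $X\sim(1-\epsilon)\delta_0+\epsilon\delta_1$ and $b=X/\epsilon$. Then $\Cov(b,X\mid Z_s)=\E[b\mid Z_s](1-\E[X\mid Z_s])$, so $\Gamma\le R$. Since $R(0)=1$, Gr\"onwall's inequality and \eqref{eq:quadratic} give
\[
R(s)=\int\frac{f(z-s)^2}{(1-\epsilon)f(z)+\epsilon f(z-s)}\d z\le e^{Ts^2}.
\]
The same argument applies to $-X$. Fatou's lemma for $\epsilon\to0$ yields the first bound in \eqref{eq:necessary}, and shows that $\int_{\{f=0\}}f(z-x)\d z=0$ for all $x$. Integrating over $x$, we see that $\{f=0\}$ is a null set.

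Next, $\int(f(z-x)-f(z))^2/f(z)\d z\le e^{Tx^2}-1$. Dividing by $x^2$ and applying Fatou's lemma gives $I(f)\le T$. The Cram\'er-Rao inequality $\sigma^2I(f)\ge1$ is an equality only for the Gaussian. This proves i).
\\[1ex]
2. Let still $T<\infty$, and let $\eta$ be a finitely supported signed measure. Put
\[
F_j(s,z)=\int x^jf(z-sx)\d\eta(x),\qquad q_j(s)=\int\frac{F_j(s,z)^2}{f(z)}\d z,\qquad m_j=\int x^j\d\eta .
\]
By Step 1, $q_j\le C^{j+1}$ on $[0,1]$. Let $X\sim\rho_\epsilon=(1-\epsilon)\delta_0+\epsilon\rho$, with $\rho$ uniform on the support of $\eta$, and let $b=\frac{\d\eta}{\d\rho_\epsilon}(X)$. If $p_\epsilon$ is the density of $Z_s$, then
\[
R(s)=\int\frac{F_0^2}{p_\epsilon}\d z,\qquad \Gamma(s)=\int\frac{(F_1-\E[X\mid Z_s=z]\,F_0)^2}{p_\epsilon}\d z .
\]
As $\epsilon\to0$, we have $f/2\le p_\epsilon\to f$, and $\E[X\mid Z_s=z]\to0$ boundedly almost everywhere. Dominated convergence in the integrated form of \eqref{eq:quadratic} gives the case $j=0$ of
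\[
q_j(s)\le m_j^2+2T\int_0^s s'q_{j+1}(s')\d s' .
\]
The other cases follow on replacing $\eta$ by $x^j\eta$. We iterate this inequality. The remainder after $n$ steps is at most $C^{n+1}T^n/n!\to0$. With the Cauchy-Schwarz inequality, we arrive at
\[
|\hat\eta(k)\varphi(k)|^2\le\Big(\int|F_0(1,z)|\d z\Big)^2\le q_0(1)\le\sum_{j\ge0}\frac{T^jm_j^2}{j!},
\]
where $\hat\eta(k)=\int e^{ikx}\d\eta$. Choose $\eta=h^{-n}(\delta_h-\delta_0)^{*n}$. Then $m_j=0$ for $j<n$, $m_n=n!$, and $|m_j|\le2^nn^jh^{j-n}$ for $j>n$. Letting $h\to0$ gives $k^{2n}|\varphi(k)|^2\le T^nn!$. Multiplying by $(\alpha/T)^n/n!$ and summing over $n\ge0$ proves the second bound in \eqref{eq:necessary}. By Fourier inversion, $f$ is entire.
\\[1ex]
3. Let $f$ be self-decomposable. The L\'evy-Khintchine formula and dominated convergence give $-k^{-2}\log|\varphi(k)|^2\to\gamma^2$ as $k\to\infty$. Thus $T\ge1/\gamma^2$ by ii).

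For the converse, let $\gamma>0$, so that $I(f)<\infty$. Write $\xi=\gamma\Xi+\xi'$, where $\Xi$ is standard Gaussian and $\xi'$ is independent and self-decomposable. Fix $(X,b)$ as in \eqref{eq:T}, and let $\Lambda$ be the left side of \eqref{eq:T}. Then $R'(1)=2\Lambda$ by \eqref{eq:rate}. Put
\[
\Pi(\tau)=\E\big[\E[b\mid X+\sqrt\tau\,\Xi+\xi']^2\big].
\]
For $s>1$, the variable $X+\gamma\Xi/s+\xi'$ arises in law from $Z_s/s$ by adding independent noise. Hence $R(s)\ge\Pi(\gamma^2/s^2)$, with equality at $s=1$. It follows that $\Lambda\ge-\gamma^2\Pi'(\gamma^2)$.

We can write $\Pi=\int g^2/p$, where $p$ is the density of the observation and $g/p$ is the posterior mean of $b$. Both $p$ and $g$ solve $\partial_\tau=\frac12\partial_{zz}$, so integration by parts gives $\Pi'=-\int p\,((g/p)')^2$. At $\tau=\gamma^2$, we have $(g/p)'=-\Cov(b,\psi(\xi)\mid Z)$. Therefore,
\[
\gamma^2\,\E\big[\Cov(b,\psi(\xi)\mid Z)^2\big]\le\Lambda .
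\]
The Cauchy-Schwarz inequality now gives $\Lambda^2\le\gamma^{-2}\Lambda\,\E[\Cov(b,\xi\mid Z)^2]$. This is \eqref{eq:T} with $T=1/\gamma^2$.
\end{proof}

\begin{example}
The uniform, Beta, Gamma, Laplace, logistic and Student-$t$ densities are not entire, so their Tweedie constant is infinite. The same holds for $f\propto e^{-|x|^p}$ unless $p$ is an even integer. For even $p>2$, the first bound in \eqref{eq:necessary} fails, so again $T=\infty$. In contrast, the sum of a Laplace variable and an independent $\mathcal N(0,\gamma^2)$ variable has $T=1/\gamma^2$.
\end{example}

\section{Data distributions with a common velocity field}\label{sec:pairs}

A violation of \eqref{eq:T} only gives a small gain of information during a short time. In this section, we amplify it to a complete separation of two data distributions, at the same loss per unit of information. Subsection \ref{subsec:calculus} provides the tools, Subsection \ref{subsec:threshold} proves \eqref{eq:main}, and Subsection \ref{subsec:wasserstein} passes to the Wasserstein distance.

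\subsection{Products and parities}\label{subsec:calculus}

Assume (L) or (F), and let $G_1,\dots,G_N$ be pairs. Their \emph{product} is
\[
G_1\otimes\dots\otimes G_N\coloneqq\Big(\bigotimes_j\mu_j^+,\ \bigotimes_j\mu_j^-\Big).
\]
Their \emph{parity} $G_1\oplus\dots\oplus G_N$ is realized by $X=(X_1,\dots,X_N)$ and $B=\prod_jB_j$, where the $(B_j,X_j)$ are independent realizations of the $G_j$. Sizes are subadditive under both operations. Sahai and Vadhan \cite{SV} used these two operations to polarize the total variation distance. We need their effect on the loss.

\begin{lemma}[Loss of products and parities]\label{lem:calculus}
At each time, the following holds.
\begin{itemize}
\item[\rm i)] The product satisfies $H=\prod_jH_j$ and $U\le\min_jU_j$. Its loss splits into shares, $\ell=\sum_j\ell^{(j)}$, with $\ell^{(j)}\le\ell_j$. If $|r_j|\le\eta<1$, then also
\[
\ell^{(j)}\le\frac{\ell_j\,U^{(j)}}{1-\eta},
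\]
where $U^{(j)}$ belongs to the product of the other factors.
\item[\rm ii)] The parity satisfies $r=\prod_jr_j$ and
\[
R=\prod_jR_j,\qquad\Gamma=\sum_j\Gamma_j\prod_{i\ne j}R_i,\qquad\ell\le\sum_j\ell_j\prod_{i\ne j}R_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
i) We have $\Delta=(\Delta_1,\dots,\Delta_N)$ on $\{|r|<1\}$, and define $\ell^{(j)}=\E[(1-r^2)|\Delta_j|^2]$. By grouping factors, it suffices to treat $N=2$ and $j=1$. Then
\[
P=(1+r_1r_2)\,P_1\otimes P_2,\qquad1-r^2=\frac{(1-r_1^2)(1-r_2^2)}{(1+r_1r_2)^2}.
\]
This gives $H=H_1H_2$ and
\[
\ell^{(1)}=\iint(1-r_1^2)|\Delta_1|^2\,\frac{1-r_2^2}{1+r_1r_2}\d P_1\d P_2 .
\]
The fraction is at most $1-r_1r_2$, and $\int r_2\d P_2=0$. Hence $\ell^{(1)}\le\ell_1$, and in the same way $U\le U_1$. If $|r_1|\le\eta$, the fraction is at most $(1-r_2^2)/(1-\eta)$.

ii) By independence, $r=\prod_jr_j$, and the $j$-th block of $\Cov(B,V_t\mid Y_t)$ is $(1-r_j^2)\Delta_j\prod_{i\ne j}r_i$. This gives $R$ and $\Gamma$. Finally, $\ell=\E[|\Cov(B,V_t\mid Y_t)|^2/(1-r^2)]$, with $0/0=0$, and $1-r^2\ge1-r_j^2$.
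\end{proof}

A pair is \emph{soft} if $|r|\le\frac12$ at all times. An example is the pair $S_h$ on $\R$ with $X\in\{\pm h\}$ and $\E[X\mid B]=hB/2$. It has $R=\vartheta/4$ for $h=1$, and $R(s)=\vartheta(hs)/4$ under (L).

\begin{lemma}[Amplification]\label{lem:amp}
Let $G$ be soft, with functions $R$ and $\Gamma$, and put $\lambda=NR^m$. For $N\ge2$, the pair $G[m,N]\coloneqq(G^{\oplus m})^{\otimes N}$ satisfies
\[
R_{m,N}\le2\lambda,\qquad U_{m,N}\le e^{-\lambda/2},
\]
and, with $c_m=(1-2^{-m})^{-1}(1-4^{-m})^{-1}$,
\begin{equation}\label{eq:amp}
\ell_{m,N}\le c_m\,mN\,\Gamma R^{m-1}\,U_{m,N-1}\le3\,mN\,\Gamma R^{m-1}e^{-\lambda/4}.
\end{equation}
In a product $G[m,N]\otimes G'$, the share of $G[m,N]$ is at most the right side of \eqref{eq:amp} times $H_{G'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:calculus} ii), the block $G^{\oplus m}$ has $|r|\le2^{-m}$, information $R^m$, and loss at most $m\Gamma R^{m-1}/(1-4^{-m})$. Its affinity lies between $1-R^m$ and $(1-R^m)^{1/2}$. Thus
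\[
(1-R^m)^{2N}\le U_{m,N}\le H_{m,N}\le e^{-\lambda/2}.
\]
The remaining claims follow from Lemma \ref{lem:calculus} i), since $H_{m,N-1}\le e^{-\lambda/4}$ and $c_m\le3$.
\end{proof}

\subsection{The sharp threshold}\label{subsec:threshold}

We define
\[
\varepsilon_*(t)\coloneqq\inf\Big\{\liminf_{n\to\infty}D(G_n):\ (G_n)_n\text{ pairs with }\TV(p_t^{\mu_n^+},p_t^{\mu_n^-})\to1\Big\},
\]
where the dimensions are arbitrary. The following standard fact is verified in Appendix \ref{app:A2}.

\begin{lemma}\label{lem:fisher}
Under {\rm(L)}, we have $\vartheta(s)\le I(f)s^2$, and $\vartheta(s)/s^2\to I(f)\in(0,\infty]$ as $s\to0$.
\end{lemma}

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Under {\rm(L)}, we have for all $t\in(0,1)$ that
\[
\varepsilon_*(t)=\frac{t}{1-t}\cdot\frac{\log2}{T(f)}.
\]
The noise is blind if and only if $T(f)=\infty$.
\end{theorem}

\begin{proof}
If $\TV\to1$, then $|r|\to1$ in probability and $\JS\to\log2$. Theorem \ref{thm:ineq} thus gives the lower bound on $\varepsilon_*(t)$, and it excludes blindness for $T(f)<\infty$. For the converse, we work in the variable $s$ and put $s_*=(1-t)/t$.
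\\[1ex]
1. \emph{Infinite Fisher information.} Let $I(f)=\infty$, and consider $(\delta_h,\delta_{-h})^{\otimes n}$ with $h=n^{-1/2}$. By Lemma \ref{lem:fisher},
\[
U(s)\le(1-\vartheta(hs))^{n/2}\to0\quad\text{for every }s>0 .
\]
Since $|X|=1$, the best linear estimator of $B$ and \eqref{eq:snr} give $\ell(s)\le U(s)\le\sigma^2/(\sigma^2+s^2)$. Hence $D\to0$ by dominated convergence, and the noise is blind.

From now on, let $I(f)<\infty$. Fix $0<T'<T(f)$ and $0<s_0<s_*$. We construct pairs $G_m$ with
\begin{equation}\label{eq:goal}
\limsup_{m\to\infty}D(G_m)\le\frac{\log2}{T's_0},\qquad\sup_{s\ge s_*}U_{G_m}(s)\to0 .
\end{equation}
This suffices. Letting $T'\uparrow T(f)$ and $s_0\uparrow s_*$ gives the formula. If $T(f)=\infty$, a diagonal sequence with $s_*\to0$ and $T's_0\to\infty$ gives blindness.
\\[1ex]
2. \emph{A cheap transition at $s_0$.} Choose $(X,b)$ violating \eqref{eq:T} with the constant $T'$. After an affine change of $b$, we may assume $\E b=0$ and $|b|\le\frac12$. Draw a sign $B$ with $\E[B\mid X,b]=b$, independently of $\xi$. Then $(B,X/s_0)$ realizes a soft pair $G$, and \eqref{eq:rate} gives $R'(s_0)>2T's_0\Gamma(s_0)$. In particular, $R'(s_0)>0$, which forces $R(s_0)>0$. By continuity, there are
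\[
0<a_1<a_2<s_0<a_3<a_4<s_*
\]
such that $R>0$ and $R'>2T's_0\Gamma$ on $[a_1,a_4]$.

Let $A_m=G[m,N]$ with $N=\lceil R(s_0)^{-m}\rceil$. On $[a_1,a_4]$, the function $\lambda=NR^m$ is strictly increasing. It is exponentially small in $m$ at $a_2$, and exponentially large at $a_3$. Since $\lambda'=mNR^{m-1}R'$, the bound \eqref{eq:amp} yields
\[
\int_{a_1}^{a_4}\ell_{A_m}\d s\le\frac{c_m}{2T's_0}\int_{\lambda(a_1)}^{\lambda(a_4)}U_{m,N-1}(s(\lambda))\d\lambda .
\]
The integrand is at most $e^{-\lambda/4}$. To find its limit, fix $\lambda>0$. The posterior mean of $B$ from $N-1$ blocks is $\tanh(\sum_j\operatorname{artanh}r_j)$, where the $r_j$ are i.i.d.\ given $B$. They satisfy $|r_j|\le2^{-m}$, $\E r_j=0$ and $\E r_j^2=\lambda/N$. Conditioning on $B=\pm1$ multiplies the law of a block by $1\pm r_j$. So each summand has conditional mean $\pm(1+o(1))\lambda/N$ and conditional variance $(1+o(1))\lambda/N$. By Lindeberg's theorem,
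\[
U_{m,N-1}(s(\lambda))\to\operatorname{mmse}(\lambda)\coloneqq1-\E\tanh^2(\lambda+\sqrt\lambda\,\Xi),\qquad\Xi\sim\mathcal N(0,1).
\]
This is the minimal mean square error for estimating $B$ from $\sqrt\lambda B+\Xi$. By the I-MMSE formula \cite{GSV}, it is twice the $\lambda$-derivative of the mutual information between these two variables. Hence its integral over $(0,\infty)$ is $2\log2$, and
\begin{equation}\label{eq:cheap}
\limsup_{m\to\infty}\int_{a_1}^{a_4}\ell_{A_m}\d s\le\frac{\log2}{T's_0}.
\end{equation}
The loss of $A_m$ outside $[a_1,a_4]$ may be large. The next two steps remove it.
\\[1ex]
3. \emph{Switches.} Let $0<a<a'$. We claim that there are $\beta,C>0$ and pairs $\Sigma_n$ of size at most $e^{Cn}$ with
\begin{equation}\label{eq:switch}
R+\ell\le Ce^{-\beta n}\ \text{ on }(0,a],\qquad\ell\le Cn\ \text{ on }[a,a'],\qquad U\le\exp(-e^{\beta n}/2)\ \text{ on }[a',\infty).
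\end{equation}
By Lemma \ref{lem:fisher}, $\vartheta(u)\ge I(f)u^2a/a'$ on some interval $(0,u_0]$. By \eqref{eq:theta}, $\vartheta$ is bounded away from zero on $[u_0,\infty)$. For small $h$, we therefore have
\[
\sup_{s\le a}\vartheta(hs)\le I(f)h^2a^2<I(f)h^2aa'\le\inf_{s\ge a'}\vartheta(hs).
\]
Fix such an $h$, and choose $\rho$ with $I(f)h^2a^2<4\rho<I(f)h^2aa'$. Set $\Sigma_n=S_h[n,\lceil\rho^{-n}\rceil]$. The ratio $R_{S_h}/\rho$ is uniformly below one on $(0,a]$, uniformly above one on $[a',\infty)$, and bounded away from zero on $[a,a']$. Also $\Gamma_{S_h}\le h^2$. Now \eqref{eq:switch} follows from Lemma \ref{lem:amp} and the boundedness of $\lambda e^{-\lambda/4}$.
\\[1ex]
4. \emph{Assembly.} Let $\Sigma$ be a switch for $[a_1,a_2]$ with index $n=Km$, where $K\in\N$ is fixed below. Let $\Sigma'$ be a switch for $[a_3,a_4]$ with index $m$. We set
\[
G_m=(\Sigma\oplus A_m)\otimes\Sigma' .
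\]
The first switch hides $B$ for $s\le a_1$, and the second keeps it known for $s\ge a_4$. All sizes are at most exponential in $m$. Lemma \ref{lem:calculus} gives
\[
U_{G_m}\le\min\{U_\Sigma+U_{A_m},\,U_{\Sigma'}\},\qquad
\ell_{G_m}\le\ell_\Sigma R_{A_m}+\ell_{A_m}R_\Sigma+\ell_{\Sigma'} .
\]
On $[a_3,\infty)$, the first bound shows that $U_{G_m}$ is uniformly doubly exponentially small. By \eqref{eq:decided}, the loss on this range tends to zero. On $(0,a_3]$, we treat the three terms of the second bound in turn.
\begin{itemize}
\item The term $\ell_\Sigma R_{A_m}$ tends to zero uniformly. On $(0,a_1]$, this follows from \eqref{eq:switch}. On $[a_1,a_2]$, it is at most $CKm\,\lambda(a_2)$. On $[a_2,a_3]$, it is at most $M(\Sigma)U_\Sigma$ by \eqref{eq:snr}.
\item The term $\ell_{A_m}R_\Sigma$ is at most $CM(A_m)e^{-\beta Km}$ on $(0,a_1]$. We fix $K$ so large that this tends to zero. On $[a_1,a_3]$, the term is at most $\ell_{A_m}$.
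\item The term $\ell_{\Sigma'}$ tends to zero uniformly by \eqref{eq:switch}.
\end{itemize}
Together with \eqref{eq:cheap}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Separation in Wasserstein distance}\label{subsec:wasserstein}

Once the sign $B$ can be read off from some coordinates, further coordinates may depend on it at almost no loss. We only have to hide this dependence at high noise levels. Random codes achieve this, as in Wyner's soft covering lemma \cite{Wyner}. The proof is given in Appendix \ref{app:A2}.

\begin{lemma}[Random codes]\label{lem:code}
Assume {\rm(L)} or {\rm(F)}. Let $t_0\in(0,1]$ be such that $\vartheta\le\frac1{100}$ on $[t_0,1)$. For all large $n$, there is a pair $Q_n$ on $\{\pm1\}^n$ whose supports have distance at least $\sqrt{1.2\,n}$ and which satisfies
\[
\int_{t_0}^1\ell_{Q_n}(t)\d t\le Cne^{-n/200}.
\]
\end{lemma}

\begin{proposition}[From blindness to separation]\label{prop:separation}
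Assume {\rm(L)}, or {\rm(F)} and {\rm(C)}. If the noise is blind, then for every $\varepsilon>0$ there is a separated pair with joint loss at most $\varepsilon$.
\end{proposition}

\begin{proof}
We work in the variable $t$. Choose $t_0<1$ as in Lemma \ref{lem:code}, and let $R=\vartheta/4$ be the information of $S_1$. By \eqref{eq:theta}, $a\coloneqq\inf_{t\le t_0}R(t)\in(0,\frac14]$. Choose $t_1\in(t_0,1)$ with $R\le a^4$ on $[t_1,1)$.

Let $G$ be a pair to be specified. Let $N$ be a power of two in $[a^{-2m},a^{-3m}]$; there are at least $m$ of them. With $n=\lceil a^{-4m}\rceil$, consider
\[
G\otimes S_1[m,N]\otimes Q_n\otimes(\delta_0,\delta_0)^{\otimes\lceil M(G)\rceil}.
\]
The last factor ensures $|X|^2\le d$, where $d$ is the total dimension. For fixed $G$ and large $m$, we have $d\le1.2\,n$, so this pair is separated.

On $(0,t_0]$, Lemmas \ref{lem:calculus} and \ref{lem:amp} give $U\le\exp(-a^{-m}/2)$. By \eqref{eq:decided}, the loss on this interval tends to zero as $m\to\infty$. On $[t_0,1)$, the shares of $G$ and $Q_n$ contribute at most $D(G)+o(1)$. The share of $S_1[m,N]$ is at most
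\[
CmNR^{m-1}e^{-\lambda/4}H_G=\frac{Cm}{R}\,\lambda e^{-\lambda/4}H_G,\qquad\lambda=NR^m .
\]
On $[t_1,1)$, this is at most $Cma^{m-4}\to0$. On $[t_0,t_1]$, the function $R$ is bounded away from zero. As $N$ runs through the powers of two, $\lambda$ runs through a geometric sequence of ratio two, so $\sum_N\lambda e^{-\lambda/4}$ is bounded by an absolute constant. Averaging over $N$, we find one $N$ for which this share integrates over $[t_0,t_1]$ to at most $C_1\int_0^1H_G\d t$. Here $C_1$ depends only on the noise.

The joint loss is thus at most
\[
D(G)+C_1\int_0^1\sqrt{U_G}\d t+o(1).
\]
By blindness, we can choose $G$ such that the first two terms add up to less than $\varepsilon$. Then we take $m$ large.
\end{proof}

Combining Corollary \ref{cor:sampler}, Theorem \ref{thm:threshold}, Proposition \ref{prop:separation} and \eqref{eq:twopoint}, we obtain the following classification.

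\begin{theorem}[Dichotomy for flow matching]\label{thm:dichotomy}
Assume {\rm(L)}.
\begin{itemize}
\item[\rm i)] If $T(f)<\infty$, then $\Err(\varepsilon)\le4(\sigma T(f)\varepsilon)^{1/5}$ for every $\varepsilon>0$.
\item[\rm ii)] If $T(f)=\infty$, then $\Err(\varepsilon)\ge\frac12$ for every $\varepsilon>0$.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:joint}, the field behind {\rm ii)} is the exact velocity field of $\frac12(\mu^++\mu^-)$. An ideal sampler for this field therefore places half of its mass at distance at least $\sqrt d$ from the data $\mu^+$. Since test functions are dense in $L^2(\d P_t\d t)$, part {\rm ii)} also remains true when only smooth, compactly supported fields are admitted.
\end{remark}

\section{Finite speed noise in generative modeling}\label{sec:speed}

We now turn to the class (F), in which the shape of the noise may change arbitrarily with time.

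\subsection{General finite speed processes}

Under finite speed, a rare perturbation of the data can push a coordinate beyond the wave front. Such an event identifies the perturbation with certainty, and so it costs no joint loss.

\begin{theorem}[Finite speed noise is blind]\label{thm:finite}
Every noise of class {\rm(F)} is blind. In particular, $\varepsilon_*\equiv0$. If in addition {\rm(C)} holds, then $\Err(\varepsilon)\ge\frac12$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
For $0<h\le\frac12$, consider the pair $G_h=(\delta_0,(1-h)\delta_0+h\delta_1)$ on $\R$. Fix $t\in(0,1)$. Decompose the translate of $\kappa_t$ by $1-t$ as $\Lambda_t\kappa_t+\kappa_t^\perp$, where $\kappa_t^\perp$ is singular with respect to $\kappa_t$. The translate charges the points to the right of the support of $\kappa_t$, so $\beta(t)\coloneqq\kappa_t^\perp(\R)>0$. We have
\[
p^+=\kappa_t,\qquad p^-=(1-h+h\Lambda_t)\kappa_t+h\kappa_t^\perp .
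\]
By Jensen's inequality,
\[
H_{G_h}(t)=\int\sqrt{1-h+h\Lambda_t}\d\kappa_t\le\sqrt{1-h\beta(t)} .
\]
Further, $\kappa_t$-almost everywhere,
\[
|v^--v^+|=\frac{h\Lambda_t}{1-h+h\Lambda_t}\,\big|v_t(\cdot\mid1)-v_t(\cdot\mid0)\big|\le(1+2c)\min\{1,2h\Lambda_t\}.
\]
The choice $w=v^-$ shows that
\[
\frac{D(G_h)}h\le C\int_0^1\int\min\{h^{-1},h\Lambda_t^2\}\d\kappa_t\d t .
\]
The integrand is at most $\Lambda_t$ and tends to zero with $h$. Hence $D(G_h)=o(h)$.

For $j\in\N$, choose $n\ge2j$ so large that $nD(G_{j/n})\le1/j$. By Lemma \ref{lem:calculus}, the pair $G_{j/n}^{\otimes n}$ has joint loss at most $1/j$ and $U(t)\le e^{-j\beta(t)/2}$. Thus the noise is blind. The last claim follows from Proposition \ref{prop:separation} and \eqref{eq:twopoint}.
\end{proof}

\subsection{The Kac and OU--K models}

\paragraph{The Kac model.}
In the form used in \cite{DCFS,DAS}, the coordinates of $N_t$ are copies of $K_{t^2}$, where $K$ is a Kac process with switching rate $a$. This noise is of class (F). The paths without a switch give $\kappa_t$ two atoms of total mass $e^{-at^2}\ge e^{-a}$.

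\paragraph{The OU--K model.}
Let $k\in\N$ be the ratio of switching rate and mean-reversion rate. In compressed time, the coordinates of $N_t$ are copies of a constant multiple of a variable $\hat Z_t\in[-t,t]$. Its velocity field is bounded by one \cite[Proposition 4.8]{DAS}, so (F) holds. By \cite[Theorem 3.11]{DAS}, $\hat Z_t$ has atoms of total mass $(1-t)^k$ at $\pm t$. On $(-t,t)$, it has the density
\[
\tfrac12(1-t)^{k-1}\big(L_k'(z)-(1-t)L_{k-1}'(z)\big),\qquad z=\frac{1-x^2+(1-t)^2}{2(1-t)},
\]
where $L_k$ is the Legendre polynomial of degree $k$. This expression is a polynomial in $(t,x)$, so (C) holds as well.

The experiments in \cite{DAS} use an increasing time schedule $\tau$ with bounded derivative. Such a schedule multiplies excess losses by at most $\sup\tau'$. The following result therefore applies to the rescheduled model too.

\begin{theorem}[Wave fronts cause exponential blindness]\label{thm:kac}
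Assume {\rm(F)}, and let $\alpha(t)$ be the mass of the Lebesgue-singular part of $\kappa_t$. Suppose that, for some $t_0\in(0,1]$, we have $\alpha\ge\alpha_0>0$ on $(0,t_0)$ and $\vartheta\le\frac1{100}$ on $[t_0,1)$. Then, for all large $d$, there is a separated pair $G$ of finitely supported laws on $[-1,1]^d$ with
\[
D(G)\le Cd\,\big((1-\alpha_0)^d+e^{-d/200}\big).
\]
The assumptions hold for the Kac model with any $a>0$, and for the OU-K model with any $k\in\N$.
\end{theorem}

\begin{proof}
For the Kac model take $t_0=1$, and for the OU-K model take $t_0$ close to $1$. Let $Q_d=(\mu^+,\mu^-)$ be the pair from Lemma \ref{lem:code}. For $\delta\in[0,\frac1{20}]$, let $G_\delta$ arise from $Q_d$ by scaling the points of $\mu^-$ by $1-\delta$. Since $\sqrt{1.2}-\frac1{20}>1$, each $G_\delta$ is separated.
\\[1ex]
1. Fix $t\in(0,1)$, and let $E$ be a Borel set of Lebesgue measure zero which carries the singular part of $\kappa_t$. By Fubini's theorem, $\kappa_t(E+x)=0$ for almost every $x\in\R$. The singular part of $p^+$ is carried by the Lebesgue null set
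\[
\{y\in\R^d:\ y_i\in E\pm(1-t)\text{ for some }i\}.
\]
Under $p^-$, each coordinate has as its law a mixture of the translates of $\kappa_t$ by $\pm(1-t)(1-\delta)$. Hence this set is $p^-$-null for almost every $\delta$. The same holds with the roles of $p^+$ and $p^-$ exchanged.

For almost every $\delta$, we thus have $|r|=1$ on both singular parts, and they do not contribute to the loss. Let $p$ and $q_\delta$ be the densities of the absolutely continuous parts of $p^+$ and $p^-$. Then $\ell_{G_\delta}(t)$ equals
\[
\tilde\ell_\delta(t)\coloneqq\frac12\int_{\R^d}|v^+-v_\delta^-|^2\,\frac{p\,q_\delta}{p+q_\delta}\d y .
\]
By Fubini's theorem, $D(G_\delta)=\int_0^1\tilde\ell_\delta(t)\d t$ for almost every $\delta$.
\\[1ex]
2. The integrand in $\tilde\ell_\delta(t)$ is at most $Cd\,p$, and $\int p\d y=(1-\alpha(t))^d$. Therefore,
\[
\tilde\ell_\delta(t)\le Cd\,(1-\alpha(t))^d\quad\text{for all }\delta .
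\]
Both $q_\delta$ and $q_\delta v_\delta^-$ are finite combinations of translates of fixed $L^1$ functions, with shifts and coefficients continuous in $\delta$. So they converge in $L^1$ as $\delta\to0$. Along almost everywhere convergent subsequences, the integrand converges, also on $\{q_0=0\}$, because the velocities are bounded. Dominated convergence gives
\[
\tilde\ell_\delta(t)\to\tilde\ell_0(t)\le\ell_{Q_d}(t).
\]
Integrating in time and using Lemma \ref{lem:code}, we obtain
\[
\lim_{\delta\to0}\int_0^1\tilde\ell_\delta(t)\d t\le Cd\,(1-\alpha_0)^d+Cd\,e^{-d/200}.
\]
It remains to choose a sufficiently small $\delta$ outside the null set of Step 1.
\end{proof}

\begin{remark}[The role of the wave fronts]
Finite speed alone does not cause an exponential failure. Assume {\rm(L)} and $I(f)<\infty$. Since $\Cov(B,\psi(\xi_i)\mid Z_s)^2\le\E[\psi(\xi_i)^2\mid Z_s]$, formula \eqref{eq:rate} gives $R'\le2\sqrt{d\,I(f)\,\ell}$. Hence, with $s=(1-t)/t$, every pair in $\R^d$ satisfies
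\[
\TV(p_t^+,p_t^-)^2\le2\sqrt{s\,d\,I(f)\,D(G)} .
\]
By the coupling in Corollary \ref{cor:sampler}, an excess loss $o(1/d)$ then determines data in $\mathbb B_d$ up to a Wasserstein error $o(\sqrt d)$.

This applies to the OU-K latent density $f\propto(1-x^2)_+^{k-1}$ for $k\ge3$. The linear interpolation to this latent law has finite speed and bounded conditional velocities, but no atoms. A polynomially small loss is sufficient for it, whereas by Theorem \ref{thm:kac} no polynomially small loss is sufficient for the OU-K path to the same latent law.
\end{remark}

\appendix
\section{Additional Proofs}\label{sec:app}

\subsection{Proofs of Section \ref{sec:tweedie}}\label{app:A1}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:rate}}]
Since $I(f)<\infty$, the function $F=f^{\otimes d}$ is bounded and lies in $W^{1,1}(\R^d)$. Define
\[
(p,g,J,K)(s,z)=\E\big[(1,b,X,bX)\,F(z-sX)\big].
\]
As functions of $s$, these are continuous in $W^{1,1}$ and continuously differentiable in $L^1$. They satisfy $\partial_sp=-\operatorname{div}J$ and $\partial_sg=-\operatorname{div}K$. On $\{p>0\}$, with $r=g/p$, we have
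\[
\frac{K-rJ}p=\Cov(b,X\mid Z_s=z),\qquad\frac{\partial_ig-r\,\partial_ip}p=-\Cov(b,\psi(\xi_i)\mid Z_s=z).
\]
For $\eta>0$, put $r_\eta=g/(p+\eta)\in W^{1,1}\cap L^\infty$. The chain rule and integration by parts give, for $s_1<s_2$,
\[
\Big[\int\frac{g^2}{p+\eta}\d z\Big]_{s_1}^{s_2}
=\int_{s_1}^{s_2}\!\!\int(2r_\eta\partial_sg-r_\eta^2\partial_sp)\d z\d s
=2\int_{s_1}^{s_2}\!\!\int\frac{(\nabla g-r_\eta\nabla p)\cdot(K-r_\eta J)}{p+\eta}\d z\d s .
\]
As $|K-r_\eta J|\le Cp$, the last integrand is dominated by $C\,\E|\nabla F(z-sX)|$, which is integrable. Letting $\eta\to0$ proves \eqref{eq:rate} in integrated form.

It remains to check continuity. Let $s_n\to s$. Then $p,g,J,K$, their gradients and the majorant converge in $L^1$, and almost everywhere along a subsequence. The integrand with $\eta=0$ converges almost everywhere on $\{p(s,\cdot)>0\}$. On $\{p(s,\cdot)=0\}$, the limiting majorant vanishes almost everywhere, because $\nabla F=0$ almost everywhere on $\{F=0\}$. By generalized dominated convergence, the right side of \eqref{eq:rate} is continuous. The same argument with the majorant $Cp$ applies to $\Gamma=\int|K-rJ|^2/p$.
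\end{proof}

\subsection{Proofs of Section \ref{sec:pairs}}\label{app:A2}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:fisher}}]
With $f_\pm=f(\cdot\mp s)$, we have
\[
\vartheta(s)=\int\frac{(f_+-f_-)^2}{2(f_++f_-)}\d z,\qquad
\tfrac12\big\|\sqrt{f_+}-\sqrt{f_-}\big\|_2^2\le\vartheta(s)\le\big\|\sqrt{f_+}-\sqrt{f_-}\big\|_2^2 .
\]
If $I(f)<\infty$, the upper bound is at most $4s^2\|(\sqrt f)'\|_2^2=I(f)s^2$, and Fatou's lemma gives $\liminf_{s\to0}\vartheta(s)/s^2\ge I(f)$. Conversely, if this lower limit is finite, the difference quotients of $\sqrt f$ are bounded in $L^2$ along a sequence $s\to0$. Then $\sqrt f\in H^1$. This settles the case $I(f)=\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:code}}]
Let $\mu^+$ and $\mu^-$ be the empirical measures of two independent samples, each consisting of $K=\lceil e^{n/50}\rceil$ i.i.d.\ uniform points of $\{\pm1\}^n$. By Hoeffding's inequality, two independent points differ in fewer than $0.3\,n$ coordinates with probability at most $e^{-0.08n}$. Hence the supports have distance at least $\sqrt{1.2\,n}$ with probability at least $1-K^2e^{-0.08n}\to1$.

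Fix $t\in[t_0,1)$. Let $\pi$ and $v^0$ be the noised law and the velocity field of the uniform distribution on $\{\pm1\}^n$. Given $X=x$, the variable $Y_t$ has the $\pi$-density
\[
\Lambda_x(y)=\prod_{i=1}^n\big(1+x_ir(y_i)\big),
\]
where $r$ belongs to the pair $(\delta_1,\delta_{-1})$. Thus $\int\Lambda_x^2\d\pi=(1+\vartheta(t))^n\le e^{n/100}$. For each $y$, the vectors $v_t(y\mid x)$ with $x\in\{\pm1\}^n$ lie in a ball of radius $C\sqrt n$, where $C$ depends only on the noise and on $t_0$. So do their averages $v^0(y)$ and $v^\pm(y)$.

Let $x_1,\dots,x_K$ be the sample defining $\mu^+$, and let $q=\frac1K\sum_j\Lambda_{x_j}$ be the $\pi$-density of $p^+$. For $\pi$-almost every $y$,
\[
q\,(v^+-v^0)=\frac1K\sum_{j=1}^K\Lambda_{x_j}\big(v_t(\cdot\mid x_j)-v^0\big)
\]
is an average of i.i.d.\ centered vectors. Taking expectations over the sample, we get
\[
\E\int|v^+-v^0|^2\d p^+\le C\sqrt n\,\Big(\E\int|q\,(v^+-v^0)|^2\d\pi\Big)^{1/2}\le Cn\Big(\frac{e^{n/100}}K\Big)^{1/2}\le Cne^{-n/200}.
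\]
The same bound holds for $\mu^-$. The choice $w_t=v^0$ therefore shows that $\E\,\ell(t)\le Cne^{-n/200}$. Integration over $t\in[t_0,1)$ and Markov's inequality give a realization with both required properties.
\end{proof}

\end{document}
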